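\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the discrepancies of quotients by 1-foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
\textsc{Abstract.} We give a short, self-contained proof of Posva's theorem
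that the singularities of the MMP descend to quotients by (log) canonical
$1$-foliations. The canonical divisors of the variety, of the foliation and of
the quotient are computed by one invariant of extensions of discrete valuation
rings, and the theorem follows from its additivity in towers.
\end{quote}

\tableofcontents

\section{Introduction}

The functions annihilated by a $1$-foliation $\sF$ on a normal variety $X$ in
characteristic $p>0$ define a purely inseparable quotient
$q\colon X\to Y=X/\sF$. This quotient can be very singular, even for smooth
$X$. Posva proved that it is well behaved when the singularities of $\sF$ are
mild in the sense of McQuillan \cite{McQ}.

\begin{theoremintro}[{\cite[Theorem 2]{Pos}}]\label{thm:intro}
Over a perfect field of characteristic $p>0$, each of the properties terminal,
canonical, klt and log canonical passes from $X$ to $X/\sF$ when $\sF$ is
canonical. The last two pass from $X$ to $X/\sF$ when $\sF$ is log canonical.
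\end{theoremintro}

We give a simpler proof of this result in its full form
\cite[\S 4.2]{Pos}, which includes boundary divisors and klt foliations
(Theorem~\ref{thm:main}).

Posva deduces the theorem from an identity between discrepancies,
\eqref{eqn:discrepancies} below. Hiroi
\cite[Proposition 3.2.4 and Theorem 3.2.5]{Hir} obtains that identity by the
same method and uses it to characterize klt and lc quotients. The method has
three inputs.
\begin{enumerate}
\item The adjunction formula $q^*K_Y\sim K_X+(p-1)K_\sF$. For surfaces it goes
back to Rudakov and Shafarevich \cite{RS}. In general it is obtained by reducing
to Ekedahl's theory of smooth foliations over an algebraically closed field
(\cite[Proposition 1.1]{Eke}, \cite[Proposition 2.10]{PW}; see \cite[\S 7]{Gra}
for larger heights).
\item The pullback of a prime divisor along $q$. In \cite{Pos} it is computed
on an \'etale neighbourhood, with the normal form theorem of Seshadri and Yuan
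\cite{Ses,Yua}.
\item The compatibility of the linear equivalences in (1) on different
birational models. It is needed because a discrepancy is a coefficient of a
divisor, not of a divisor class; \cite{Pos} treats it in a footnote.
\end{enumerate}

Our proof assumes none of these. Let $B$ be the local ring of a prime divisor
over $X$, let $A=B\cap K(Y)$, and consider the chain
\[
A^p\ \subset\ B^p\ \subset\ A\ \subset\ B .
\]
To each step we attach a number, the order of vanishing of a relative top form.
The rational forms are chosen once and serve for all divisors. If the last two
steps give $\beta$ and $\alpha$, then the first gives $p\alpha$, being the
Frobenius image of the last. These numbers add up in towers, because a Jacobian
matrix is block triangular. Now $K_\sF$ is measured by $A\subset B$, while $K_X$
is measured by $B^p\subset B$ and $q^*K_Y$ by $A^p\subset A$. Their coefficients
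are therefore
\[
\alpha,\qquad \alpha+\beta,\qquad p\alpha+\beta .
\]
So adjunction holds as an equality of divisors, on all models at once. This
gives (1) and leaves nothing to check in (3). The same chain gives (2),
according to whether or not $A$ contains a uniformizer of $B$.

The ingredients are classical, and our contribution is to reduce the theorem to
them. Lemma~\ref{lem:dvr} is the elementary one-dimensional case of the theorem
of Kimura and Niitsuma \cite{KN}. Lemma~\ref{lem:jacobson} is due to Jacobson
\cite{Jac}, and we include the standard diagonalization proof. Computing
canonical divisors in adapted coordinates is an idea of \cite{RS}, and our two
towers correspond to the two halves of Ekedahl's four-term exact sequence of
tangent sheaves. None of the results cited in this introduction is used without
proof.

\bigskip
Section~\ref{sec:prelim} contains the two classical lemmas, and
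Section~\ref{sec:sing} fixes the conventions on discrepancies. Additivity and
the theorem are proved in Section~\ref{sec:quotients}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
The base field $k$ is perfect of characteristic $p>0$. Throughout, $X$ is a
normal variety over $k$ with function field $K$. A \emph{model} of $X$ is a
proper birational morphism $X'\to X$ with $X'$ normal, and a \emph{divisor over
$X$} is a prime divisor on a model. As $k$ is perfect, every local ring $B$ of a
$k$-variety is finite over $B^p$ and satisfies $\Omega_{B/k}=\Omega_{B/B^p}$.

\subsection{$p$-bases}
An extension of domains $R\subset S$ has \textbf{height one} if it is finite and
$S^p\subset R$. A tuple $x=(x_1,\dots,x_r)$ in $S$ is a \textbf{$p$-basis} of
$S/R$ if the monomials $x^I$, for $I\in\{0,\dots,p-1\}^r$, form an $R$-basis of
$S$. In that case $S\cong R[T_1,\dots,T_r]/(T_i^p-x_i^p)$, so $\Omega_{S/R}$ is
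free on the $dx_i$. Moreover $x$ is also a $p$-basis of $\Frac S/\Frac R$. For a
height one extension of fields, any minimal set of generators is a $p$-basis.

\begin{lemma}\label{lem:dvr}
A height one extension $R\subset S$ of discrete valuation rings has a $p$-basis.
Its ramification index $e$ is $1$ or $p$, and if $e=p$ then the $p$-basis can be
chosen to contain a uniformizer of $S$.
\end{lemma}

\begin{proof}
Let $t$ be a uniformizer of $S$. Since $t^p\in R$, the index $e$ divides $p$.
Let $u$ be a tuple in $S$ lifting a $p$-basis of the residue field extension.
The elements $u^It^j$ with $0\le j<e$ give a basis of $S/t^eS=S/\fm_RS$ over
$R/\fm_R$. As $S$ is finite and torsion-free over $R$, it is free, so by
Nakayama's lemma they form an $R$-basis of $S$. Take $u$ if $e=1$, and $(u,t)$
if $e=p$.
\end{proof}

\subsection{Foliations and their quotients}
A \textbf{$1$-foliation} is a saturated subsheaf $\sF\subset T_{X/k}$ stable
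under Lie brackets and $p$-th powers. Its generic stalk
$\sF_K\subset\Der_k(K)$ determines it, and also determines a $1$-foliation
$\sF'$ on each model $X'$. Let $L\subset K$ be the field of functions killed by
$\sF_K$. It contains $K^p$.

The \textbf{quotient} $Y=X/\sF$ is the topological space of $X$ with the sheaf
$\sO_Y=\sO_X\cap L$. Since $\sO_X^p\subset\sO_Y\subset\sO_X$, it is a normal
variety with function field $L$, and $q\colon X\to Y$ is a finite homeomorphism.
For a prime divisor $E\subset X$ we write $E_Y=q(E)$. Weil divisors pull back by
the rule $q^*E_Y=e(E)\,E$, where $e(E)$ is the ramification index of
$\sO_{Y,E_Y}\subset\sO_{X,E}$. This rule is injective, and it extends the
pullback of $\bQ$-Cartier divisors.

\begin{lemma}[Jacobson]\label{lem:jacobson}
We have $\sF_K=\Der_L(K)$.
\end{lemma}

\begin{proof}
The linear forms $D\mapsto D(f)$, for $f\in K$, span the dual of $\sF_K$. So
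there are $\xi_1,\dots,\xi_r\in K^\times$ and a basis $D_1,\dots,D_r$ of $\sF_K$
with $D_i(\xi_j)=\delta_{ij}\xi_j$. The derivations $[D_i,D_j]$ and $D_i^p-D_i$
lie in $\sF_K$ and kill $\xi_1,\dots,\xi_r$, so they are zero. Hence the $D_i$
are simultaneously diagonalizable over $L$, with eigenvalues in $\bF_p$. The
joint eigenspace of weight $I$ is $L\xi^I$. Thus $\xi$ is a $p$-basis of $K/L$,
and the inclusion $\sF_K\subset\Der_L(K)$ is an equality because both spaces
have dimension $r$.
\end{proof}

\section{Birational singularities of pairs and foliations}\label{sec:sing}

Choose non-zero elements of $\det\Omega_{K/k}$ and of $\det\sF_K^\vee$. On every
model $\nu\colon X'\to X$ they are rational sections of $\omega_{X'}$ and of
$(\det\sF')^\vee$, and we call their divisors $K_{X'}$ and $K_{\sF'}$.

Let $(X,\Delta)$ be a pair, so that $\Delta$ is an effective $\bQ$-divisor and
$K_X+\Delta$ is $\bQ$-Cartier. Let $\sF$ be \textbf{$\bQ$-Gorenstein}, that is,
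let $K_\sF$ be $\bQ$-Cartier. The \textbf{discrepancies} of a prime divisor
$E\subset X'$ are
\begin{align*}
a(E;X,\Delta)&=\coeff_E\bigl(K_{X'}-\nu^*(K_X+\Delta)\bigr),\\
a(E;\sF)&=\coeff_E\bigl(K_{\sF'}-\nu^*K_\sF\bigr).
\end{align*}
They are independent of the two chosen elements. If $E$ is not exceptional, they
equal $-\coeff_E\Delta$ and $0$ respectively.

We call $E$ \textbf{invariant} if the stalk $\sF'_E$ at its generic point
preserves the maximal ideal of $\sO_{X',E}$. Put $\epsilon(E)=0$ if $E$ is
invariant, and $\epsilon(E)=1$ otherwise.

\begin{definition}[{\cite[\S 2.3]{KM}, \cite[\S 3]{Pos}}]
The pair $(X,\Delta)$ is \textbf{terminal} (resp.\ \textbf{canonical}) if
$a(E;X,\Delta)>0$ (resp.\ $\ge0$) for all exceptional $E$. It is \textbf{klt}
(resp.\ \textbf{lc}) if $a(E;X,\Delta)+1>0$ (resp.\ $\geq 0$) for all $E$ over
$X$, exceptional or not.

The foliation $\sF$ is \textbf{canonical} if $a(E;\sF)\ge0$ for all exceptional
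$E$. It is \textbf{klt} (resp.\ \textbf{lc}) if $a(E;\sF)+\epsilon(E)>0$
(resp.\ $\ge0$) for all exceptional $E$.
\end{definition}

\section{Singularities of quotients}\label{sec:quotients}

\subsection{Additivity in towers}
Fix a discrete valuation $v$ of $K$. In this subsection $R,S,T$ are discrete
valuation rings obtained by restricting $v$ to subfields of $K$. We never
rescale $v$ after restricting it.

\begin{definition}
Let $R\subset S$ have height one, and let $\xi$ be a $p$-basis of
$\Frac S/\Frac R$. By Lemma~\ref{lem:dvr}, the $S$-module $\det\Omega_{S/R}$ is
free of rank one. Write $d\xi_1\wedge\dots\wedge d\xi_r$ as $J$ times a
generator, with $J\in(\Frac S)^\times$, and set
\[
\lambda_{S/R}(\xi)=v(J).
\]
\end{definition}

The Frobenius is an isomorphism from $R\subset S$ onto $R^p\subset S^p$. It sends
$\xi$ to $\xi^p=(\xi_1^p,\dots,\xi_r^p)$ and $J$ to $J^p$. Therefore
\begin{equation}\label{eqn:frobenius}
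\lambda_{S^p/R^p}(\xi^p)=p\,\lambda_{S/R}(\xi).
\end{equation}

\begin{lemma}\label{lem:tower}
Let $R\subset S\subset T$, with $R\subset T$ of height one. Let $\xi$ and $\eta$
be $p$-bases of $\Frac T/\Frac S$ and $\Frac S/\Frac R$ respectively. Then
\[
\lambda_{T/R}(\xi,\eta)=\lambda_{T/S}(\xi)+\lambda_{S/R}(\eta).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dvr}, there are $p$-bases $x$ of $T/S$ and $y$ of $S/R$.
Multiplying monomials shows that $(x,y)$ is a $p$-basis of $T/R$, and likewise
for $(\xi,\eta)$ and the fraction fields. Write $d\xi=P\,dx$ in
$\Omega_{\Frac T/\Frac S}$ and $d\eta=Q\,dy$ in $\Omega_{\Frac S/\Frac R}$, with
square matrices $P$ and $Q$. The first space is the quotient of
$\Omega_{\Frac T/\Frac R}$ by the span of the $dy_j$. So in
$\Omega_{\Frac T/\Frac R}$ we have
\[
\begin{pmatrix}d\xi\\ d\eta\end{pmatrix}
=\begin{pmatrix}P&*\\0&Q\end{pmatrix}
\begin{pmatrix}dx\\ dy\end{pmatrix}.
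\]
Take determinants and apply $v$.
\end{proof}

\subsection{Adjunction on all models}
Fix once and for all a $p$-basis $\xi=(\xi_1,\dots,\xi_r)$ of $K/L$ and a
$p$-basis $\eta=(\eta_1,\dots,\eta_s)$ of $L/K^p$. Then $(\xi,\eta)$ is a
$p$-basis of $K/K^p$, and $(\eta,\xi^p)$ is a $p$-basis of $L/L^p$. From now on,
the canonical divisors of $\sF$, $X$ and $Y$, on every model, are the divisors
of the three forms
\begin{align*}
\textstyle\bigwedge_i d\xi_i&\in\det\Omega_{K/L}=\det\sF_K^\vee,\\
\textstyle\bigwedge_i d\xi_i\wedge\bigwedge_j d\eta_j&\in\det\Omega_{K/k},\\
\textstyle\bigwedge_j d\eta_j\wedge\bigwedge_i d(\xi_i^p)&\in\det\Omega_{L/k}.
\end{align*}
The identification in the first line is Lemma~\ref{lem:jacobson}.

\begin{proposition}\label{prop:adjunction}
Let $X'$ be a model of $X$, with quotient $q'\colon X'\to Y'=X'/\sF'$. Then:
\begin{enumerate}
\item $q'^*K_{Y'}=K_{X'}+(p-1)K_{\sF'}$ as Weil divisors;
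\item $e(E)=1+(p-1)\epsilon(E)$ for every prime divisor $E\subset X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a prime divisor $E\subset X'$. Put $v=\ord_E$, $B=\sO_{X',E}$ and
$A=B\cap L=\sO_{Y',q'(E)}$. The extensions $B^p\subset B$ and $A^p\subset A$
have height one. By saturation and Lemma~\ref{lem:jacobson},
\[
\sF'_E=\Der_L(K)\cap\Der_k(B)=\Der_A(B),
\]
which is the dual of the free module $\Omega_{B/A}$.

(1) Put $\alpha=\lambda_{B/A}(\xi)$ and $\beta=\lambda_{A/B^p}(\eta)$. Apply
Lemma~\ref{lem:tower} to the towers $B^p\subset A\subset B$ and
$A^p\subset B^p\subset A$, and use \eqref{eqn:frobenius} for the second one:
\begin{alignat*}{2}
\coeff_E K_{\sF'}&=\lambda_{B/A}(\xi)&&=\alpha,\\
\coeff_E K_{X'}&=\lambda_{B/B^p}(\xi,\eta)&&=\alpha+\beta,\\
\coeff_E q'^*K_{Y'}&=\lambda_{A/A^p}(\eta,\xi^p)&&=\beta+p\alpha .
\end{alignat*}
In the last line, the pullback appears because $v|_L=e(E)\ord_{q'(E)}$. This
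proves (1).

(2) If $e(E)=1$, then $A$ contains a uniformizer $t$ of $B$. Every $A$-linear
derivation preserves $tB$, so $\epsilon(E)=0$. Otherwise $e(E)=p$, and by
Lemma~\ref{lem:dvr} some uniformizer $t$ belongs to a $p$-basis of $B/A$. The
corresponding derivation $\partial/\partial t\in\sF'_E$ sends $t$ to $1$, so
$\epsilon(E)=1$.
\end{proof}

\subsection{Descent of singularities}
Following \cite{Pos}, to a $\bQ$-divisor $\Delta$ on $X$ we associate
\[
\Delta_Y=\sum_E\Bigl(1-\tfrac{p-1}{p}\,\epsilon(E)\Bigr)\coeff_E(\Delta)\,E_Y .
\]
We write $\Delta^{\mathrm{inv}}$ for the part of $\Delta$ supported on invariant
prime divisors.

\begin{theorem}[Posva]\label{thm:main}
Let $(X,\Delta)$ be a normal pair, let $\sF$ be a $\bQ$-Gorenstein $1$-foliation
on $X$, and let $Y=X/\sF$. Then $K_Y+\Delta_Y$ is $\bQ$-Cartier, and the
following hold.
\begin{enumerate}
\item If $\sF$ is canonical and $(X,\Delta)$ is terminal (resp.\ canonical, klt,
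lc), then $(Y,\Delta_Y)$ is terminal (resp.\ canonical, klt, lc).
\item If $\sF$ is klt, $(X,\Delta)$ is lc and
$\lfloor\Delta^{\mathrm{inv}}\rfloor=0$, then $(Y,\Delta_Y)$ is klt.
\item If $\sF$ is lc and $(X,\Delta)$ is klt (resp.\ lc), then $(Y,\Delta_Y)$ is
klt (resp.\ lc).
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:adjunction}(2), the factor in parentheses in the
definition of $\Delta_Y$ is $1/e(E)$. So $q^*\Delta_Y=\Delta$, and
Proposition~\ref{prop:adjunction}(1) gives
\begin{equation}\label{eqn:base}
q^*(K_Y+\Delta_Y)=K_X+\Delta+(p-1)K_\sF .
\end{equation}
Locally, some positive multiple $m$ of the right-hand side is $\dv_X(f)$ with
$f\in K^\times$. Since $f^p\in L$ and $q^*$ is injective, we get
$pm(K_Y+\Delta_Y)=\dv_Y(f^p)$ locally. Thus $K_Y+\Delta_Y$ is $\bQ$-Cartier.

Let $\mu\colon Y'\to Y$ be any model, and let $q'\colon X'\to Y'$ be the
normalization of $Y'$ in $K$. As $X$ is the normalization of $Y$ in $K$, the
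morphism $\mu$ lifts to a model $\nu\colon X'\to X$. By normality
$\sO_{Y'}=\sO_{X'}\cap L$, that is, $Y'=X'/\sF'$. Since $q$ and $q'$ are
homeomorphisms, every prime divisor of $Y'$ is $E_Y=q'(E)$ for a unique
$E\subset X'$, and $E_Y$ is exceptional exactly when $E$ is.

Subtract the pullback of \eqref{eqn:base} along $\nu$ from the equality of
Proposition~\ref{prop:adjunction}(1). The coefficient of $E$ reads
\begin{equation}\label{eqn:discrepancies}
e(E)\,a(E_Y;Y,\Delta_Y)=a(E;X,\Delta)+(p-1)\,a(E;\sF).
\end{equation}
For exceptional $E$, this proves the terminal and canonical cases of (1). Adding
the equality $e(E)=1+(p-1)\epsilon(E)$ gives
\begin{equation}\label{eqn:log}
e(E)\bigl[a(E_Y;Y,\Delta_Y)+1\bigr]
=\bigl[a(E;X,\Delta)+1\bigr]+(p-1)\bigl[a(E;\sF)+\epsilon(E)\bigr].
\end{equation}
In all remaining cases $\sF$ is lc, so the last bracket is non-negative for
every $E$; for non-exceptional $E$ it equals $\epsilon(E)$. This proves (3) and
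the rest of (1).

In case (2), both brackets on the right of \eqref{eqn:log} are non-negative. The
second is positive unless $E$ is non-exceptional and invariant. For such $E$ the
first is $1-\coeff_E\Delta$, which is positive because
$\lfloor\Delta^{\mathrm{inv}}\rfloor=0$. Hence $(Y,\Delta_Y)$ is klt.
\end{proof}

Theorem~\ref{thm:intro} is the case $\Delta=0$ of (1) and (3).

\begin{example}
Let $\sF$ be generated by $x\partial_x+y\partial_y$ on $X=\mathbb{A}^2$, and take
$\xi=x$ and $\eta=y/x$. With $H=(x=0)$, our choices give $K_X=-H$ and $K_\sF=H$.
Along the exceptional curve $E$ of the blow-up of the origin, $\xi$ and $\eta$
are already $p$-bases of $B/A$ and $A/B^p$. So $\alpha=\beta=0$, and $e(E)=p$
since $\xi$ is a uniformizer. Hence $a(E;X)=1$ and $a(E;\sF)=-1$, and
\eqref{eqn:discrepancies} yields $a(E_Y;Y)=-1+2/p$. This is the expected value,
since $Y$ is the cone over the rational normal curve of degree $p$.
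\end{example}

\end{document}
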